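\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\df}{def}

\title{Graphs decomposable into induced matchings of size at least $n/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(n,r)$ be the largest $t$ such that the edges of some $n$-vertex graph can be partitioned into $t$ induced matchings of size $r$. Fox, Huang and Sudakov found this number for $r=cn$ with fixed $c>1/4$, showed that it is logarithmic for $r=n/4$, and asked for constructions between these two regimes. We determine $T(n,r)$ asymptotically in the whole intermediate range. In particular, for $1<c<2$ the largest possible size of $(c+o(1))\log_2 n$ induced matchings is $\frac n4+(\frac{2-c}{4c^2}+o(1))\frac{n}{\log_2 n}$. For $r=n/4$ and large $n$, we improve the recent bound $2\log_2 n+2$ to $2\lfloor\log_2 n\rfloor+2$, and we find the exact value whenever $n$ is a power of two.
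\end{abstract}

\section{Introduction}

A graph is an \emph{$(r,t)$-RS graph} if its edge set is the disjoint union of $t$ induced matchings with $r$ edges each. The notion goes back to the work of Ruzsa and Szemer\'edi \cite{RS} on the $(6,3)$-problem. We write $T(n,r)$ for the largest $t$ for which such a graph on $n$ vertices exists. Throughout, $\log$ is the logarithm to base $2$.

For matchings of linear size, the behaviour of $T(n,r)$ changes at $r=n/4$. If $c<1/4$ is fixed, then $T(n,cn)$ is at least $n^{\Omega(1/\log\log n)}$, by a variant of a construction of Fischer et al.\ \cite{FLN}. On the other side, Fox, Huang and Sudakov \cite{FHS} proved that every $(r,t)$-RS graph on $n$ vertices satisfies
\begin{equation}\label{plotkin}
r\le \frac n4\Big(1+\frac1t\Big).
\end{equation}
Equality holds for the Kneser graphs $KG(2k+1,k)$, which have $t=(1+o(1))\log n$. At the threshold itself they proved that $T(n,n/4)\le(6+o(1))\log n$. The hypercube gives $T(n,n/4)\ge 2\log n$ when $n$ is a power of $2$, and adding its long diagonals gives $2\log n+2$ when $n$ is a power of $4$ (see \cite[Section 3]{FHS}). They suggested that $2\log n+2$ is also an upper bound. This was confirmed very recently in \cite{quarter}, in the stronger form
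\begin{equation}\label{known}
t+\Var(d)/24\le 2\log n+2,
\end{equation}
where $\Var(d)$ is the variance of the degree of a uniformly random vertex. The case of equality is also treated there.

Fox, Huang and Sudakov further asked for RS graphs interpolating between the Kneser graph and the hypercube. Our main result supplies such graphs and shows that they are asymptotically optimal. It covers all of the range between $r=n/4$ and $r=cn$ with fixed $c>1/4$.

\begin{theorem}\label{main}
Let $r=(1+\beta)n/4$ be an integer, where $\beta\ge0$ and $\beta\to0$ as $n\to\infty$. Then, with the convention $1/0=\infty$,
\[
T(n,r)=(1+o(1))\min\left\{\frac{4\log n}{1+\sqrt{1+8\beta\log n}},\ \frac1\beta\right\}.
\]
\end{theorem}

The two terms agree at $\beta=1/\log n$. The first one is the positive root of $t+\beta t^2=2\log n$, and the corresponding upper bound comes from an inequality valid for all $n$.

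\begin{theorem}\label{upper}
If $G$ is an $(r,t)$-RS graph on $n$ vertices with $r=(1+\beta)n/4$ and $\beta\ge0$, then
\[
t+\beta t^2\le 2\log n+2+4\ln(1+\beta t^2/4).
\]
\end{theorem}

For $\beta=0$ this is the bound $t\le2\log n+2$ of \cite{quarter}. With more work we can also go further in this case. First, at the cost of a small error term, the coefficient $1/24$ in \eqref{known} can be replaced by $4$, which is best possible.

\begin{theorem}\label{variance}
Every $(n/4,t)$-RS graph on $n$ vertices satisfies, as $n\to\infty$,
\[
t+4\Var(d)\le 2\log n+2+o(1+\Var(d)).
\]
\end{theorem}

When $t$ is odd we have $\Var(d)\ge1/4$, and a stability argument then leads to an exact result.

\begin{theorem}\label{exact}
For every sufficiently large $n$ divisible by $4$, we have $T(n,n/4)\le2\lfloor\log n\rfloor+2$. Moreover, for every sufficiently large $m$,
\[
T(2^m,2^{m-2})=\begin{cases}2m+2&\text{if $m$ is even,}\\ 2m&\text{if $m$ is odd.}\end{cases}
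\]
\end{theorem}

The value for even $m$ was known by \cite{FHS,quarter}. Our proofs do not use \eqref{known}.

In Section \ref{sec:upper} we prove a weighted edge-isoperimetric inequality and deduce Theorem \ref{upper}. Section \ref{sec:lower} contains the construction that completes the proof of Theorem \ref{main}. Theorems \ref{variance} and \ref{exact} are proved in Section \ref{sec:quarter}, and we finish with some open questions.

\section{Matchings of size at least $n/4$}\label{sec:upper}

As in \cite{FHS}, we pass to the bipartite double cover and record at each vertex the matchings that cover it. This maps the graph into the cube $2^{[t]}$, with edges of average length at most two. We then adapt the standard inductive proof of the edge-isoperimetric inequality for the cube \cite{Harper,Hart}. The main task is to find a coordinate that cuts few edges.

A \emph{labelled graph} is a bipartite graph $\Gamma$ with sides $L,R$ and labels $X(v)\subseteq[t]$, not necessarily distinct, such that:
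\begin{itemize}
\item for each edge $uv$ with $u\in L$ and $v\in R$, the set $X(u)\setminus X(v)$ has exactly one element, called the \emph{colour} of the edge;
\item edges of the same colour are disjoint.
\end{itemize}
Subgraphs of labelled graphs are labelled graphs. The \emph{length} of an edge $uv$ as above is
\[
\ell(uv)=|X(u)\triangle X(v)|=2+|X(v)|-|X(u)|.
\]
An edge is \emph{short} if its length is $1$, and \emph{long} otherwise. We write $N$ for the number of vertices of $\Gamma$, and $e_1$ for its number of short edges. We also put $y^+=\max(y,0)$.

Every bipartite RS graph is a labelled graph. Indeed, let $A_v$ be the set of indices of the matchings covering $v$. If $uv$ lies in the $i$-th matching, then $A_u\cap A_v=\{i\}$, because the matchings are induced. So we can take $X(u)=A_u$ on $L$ and $X(v)=[t]\setminus A_v$ on $R$. For such a graph, with degrees $d_v$, put
\[
x_v=d_v-t/2,\qquad \Phi=\sum_v x_v^2,\qquad \Lambda=\sum_e(\ell(e)-2)^+ .
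\]
Then $\ell(uv)=2-x_u-x_v$. Summing this over the edges, and using $2/\ell\ge1-(\ell-2)/3$ for integers $\ell\ge2$, we get
\begin{equation}\label{counts}
e_1=\Lambda+\Phi+\frac t2\sum_v x_v,\qquad
\sum_{e\text{ long}}\frac2{\ell(e)}\ge e(\Gamma)-e_1-\frac\Lambda3 .
\end{equation}
If $G$ is an $(r,t)$-RS graph on $n$ vertices, then its double cover $G\times K_2$ is a bipartite $(2r,t)$-RS graph on $2n$ vertices \cite[Lemma 3.3]{FHS}. It has the same degree distribution as $G$.

The first lemma will let us replace a random set by a fractional set of the same size that depends only on this size, and does so monotonically.

\begin{lemma}\label{transport}
Let $X$ be a random subset of $[t]$. Let $X_i$ and $Y_j$ be the indicators of the events $i\in X$ and $|X|\ge j$, with means $p_i$ and $q_j$. Put $J=\{j:0<q_j<1\}$ and $K_{ij}=\Cov(X_i,Y_j)$. There are numbers $\theta_{ij}$, for $i\in[t]$ and $j\in J$, such that
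\[
0\le\theta_{ij}\le c_{ij}:=\frac{K_{ij}^+}{q_j(1-q_j)},\qquad
\sum_i\theta_{ij}=1,\qquad
\sum_j\theta_{ij}q_j\le p_i,\qquad
\sum_j\theta_{ij}(1-q_j)\le1-p_i .
\]
\end{lemma}

\begin{proof}
It is enough to achieve $\sum_i\theta_{ij}\ge1$, since we can then scale down. By linear programming duality, it suffices to show that each nonnegative combination of the last three families of constraints holds at some point of the box $0\le\theta_{ij}\le c_{ij}$. Let the multipliers be $b_j,\alpha_i,\alpha_i'\ge0$, and put $f_i(y)=\alpha_iy+\alpha_i'(1-y)$. Optimizing over the box, we see that we must prove
\begin{equation}\label{dual}
\sum_j b_j\le\sum_i\Big(f_i(p_i)+\sum_j c_{ij}\,(b_j-f_i(q_j))^+\Big).
\end{equation}

Let $g(y,q)=\min(y,q)-yq$. Let $B$ be the least concave function on $[0,1]$ with $B(0)=B(1)=0$ and $B(q_j)\ge b_j$ for all $j\in J$. It is piecewise linear, so we can write $B(y)=\sum_j\mu_jg(y,q_j)$, where $\mu_j\ge0$, and $\mu_j>0$ only if $B(q_j)=b_j$. Now $\Cov(Y_k,Y_j)=g(q_k,q_j)$, and $\sum_{k\in J}Y_k$ differs from $\sum_iX_i$ by a constant. Hence
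\begin{equation}\label{green}
\sum_{k\in J}b_k\le\sum_{k\in J}B(q_k)=\sum_i\sum_j\mu_jK_{ij}.
\end{equation}
Fix $i$ and define
\[
\mu_j'=\Big(\mu_j-\frac{(b_j-f_i(q_j))^+}{q_j(1-q_j)}\Big)^+,\qquad B'(y)=\sum_j\mu_j'g(y,q_j).
\]
If $\mu_j'>0$, then $B'(q_j)\le B(q_j)-(b_j-f_i(q_j))^+\le f_i(q_j)$. So $B'\le f_i$ at every corner of $B'$ and at $0$ and $1$, and therefore on all of $[0,1]$. Since $K_{ij}\le g(p_i,q_j)$, we obtain
\[
\sum_j\mu_jK_{ij}\le B'(p_i)+\sum_j(\mu_j-\mu_j')K_{ij}^+\le f_i(p_i)+\sum_jc_{ij}(b_j-f_i(q_j))^+ .
\]
Together with \eqref{green}, this proves \eqref{dual}.
\end{proof}

For a labelled graph, let $p_i$ be the proportion of vertices whose label contains $i$. For a star $S$, let $|S|$ be its number of edges.

\begin{lemma}\label{key}
If the short edges of a labelled graph $\Gamma$ are partitioned into stars $S$, then
\[
e(\Gamma)\le N\sum_ip_i(1-p_i)+\sum_S\frac{|S|}{|S|+1}.
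\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{transport} to the label of a uniformly random vertex, and let
\[
z_i(v)=p_i+\sum_{j\in J}\theta_{ij}(Y_j(v)-q_j).
\]
Then $0\le z_i(v)\le1$ and $\sum_iz_i(v)=|X(v)|$. So we may define
\[
c(v)=\sum_{i\in X(v)}(1-z_i(v))=\sum_{i\notin X(v)}z_i(v).
\]
The first expression gives $\sum_vc(v)=N\sum_ip_i(1-p_i)-N\sum_{i,j}\theta_{ij}K_{ij}$.

Now use the first expression on $L$ and the second on $R$. An edge $uv$ of colour $i$, with $u\in L$, accounts for the terms $1-z_i(u)$ and $z_i(v)$, and no term is used twice. These two terms sum to at least $1$ if the edge is long, and to $1-\theta_{ij}$ if it is short and $|X(u)|=j$. Let $m_{ij}$ be the number of short edges of the latter kind. It follows that
\begin{equation}\label{cover}
e(\Gamma)\le N\sum_ip_i(1-p_i)+\sum_{i,j}\theta_{ij}(m_{ij}-NK_{ij}).
\end{equation}

The edges counted by $m_{ij}$ match vertices with $X_i=Y_j=1$ to vertices with $X_i=Y_j=0$. Thus
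\[
m_{ij}/N\le(1-q_j)\PP(X_i=Y_j=1)+q_j\PP(X_i=Y_j=0)=q_j(1-q_j)+K_{ij}.
\]
If $\theta_{ij}>0$, the right side is at most $(1+1/\theta_{ij})K_{ij}$. So the last sum in \eqref{cover} is at most $\sum_{i,j}m_{ij}\theta_{ij}/(1+\theta_{ij})$. The edges of a star $S$ have distinct colours and the same $j$, so their values $\theta_{ij}$ sum to at most $1$. As $y/(1+y)$ is increasing and concave, they contribute at most $|S|/(|S|+1)$.
\end{proof}

Let $h$ be the binary entropy function. We will use the estimate
\begin{equation}\label{entropy}
h(p)\ge4p(1-p)\big(1+(p-\tfrac12)^2\big).
\end{equation}
To see it, put $y=2p-1$. The Taylor expansion of $h$ reads $h(p)=\sum_{k\ge1}c_k(1-y^{2k})$, with $c_k>0$, $\sum c_k=1$ and $c_1=1/(2\ln2)<3/4$. Hence $h(p)\ge\frac34(1-y^2)+\frac14(1-y^4)$, which is \eqref{entropy}.

\begin{proposition}\label{iso}
Let $\psi(d)=\sum_{k=1}^d\frac{2k}{k+1}$. If the short edges of a labelled graph are partitioned into stars $S$, then
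\[
\sum_{e\text{ long}}\frac2{\ell(e)}+\sum_S\psi(|S|)\le\frac12N\log N .
\]
\end{proposition}

\begin{proof}
We use induction on $N$. If all labels are equal, there are no edges. Otherwise, let $\lambda_i$ be the decrease in the left side when we delete the edges whose ends differ in coordinate $i$. A long edge $e$ is deleted for $\ell(e)$ values of $i$. A star $S$ loses one edge for $|S|$ values of $i$, and is unaffected for the others. By Lemma \ref{key},
\[
\sum_i\lambda_i=2(e(\Gamma)-e_1)+\sum_S\frac{2|S|^2}{|S|+1}=2e(\Gamma)-2\sum_S\frac{|S|}{|S|+1}\le2N\sum_ip_i(1-p_i).
\]
So there is a coordinate $i$ with
\begin{equation}\label{cheap}
0<p_i<1\qquad\text{and}\qquad\lambda_i\le2Np_i(1-p_i).
\end{equation}
Split the vertices according to this coordinate, and apply the induction hypothesis to both parts with what remains of the stars. The two bounds add up to $\frac12N\log N-\frac12Nh(p_i)$, and $\lambda_i\le\frac12Nh(p_i)$ by \eqref{entropy}.
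\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
Let $\Gamma=G\times K_2$. Then $N=2n$, $e(\Gamma)=(1+\beta)tN/4$ and $\sum_vx_v=\beta tN/2$. By K\H{o}nig's theorem, the short edges can be partitioned into $\tau$ nonempty stars, where $\tau\le N/2$ is the size of a largest matching of short edges. Each short edge $uv$ has $x_u+x_v=1$, and $x^+\le x^2+x/2$ for all $x\in\frac12\mathbb Z$. Therefore $\tau\le\sum_vx_v^+\le\Phi+\frac12\sum_vx_v$, and \eqref{counts} gives
\[
e_1-\tau\ge\Lambda+yN,\qquad\text{where }y=\beta t(t-1)/4 .
\]
By Proposition \ref{iso} and \eqref{counts},
\[
\frac12N\log N\ge e(\Gamma)-\frac\Lambda3+\sum_S\sum_{k=2}^{|S|}\Big(1-\frac2{k+1}\Big).
\]
The double sum has $e_1-\tau$ terms, each at least $1/3$. We cancel $-\Lambda/3$ by discarding $\Lambda$ of them, always taking the last remaining term of some star. Suppose that $m_S$ terms of $S$ are left, so that $M=\sum_S m_S\ge yN$. These $m_S$ terms sum to at least $m_S-2\ln(1+m_S/2)$. By concavity and $\tau\le N/2$,
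\[
\tfrac12N\log N\ge e(\Gamma)+M-N\ln(1+M/N)\ge e(\Gamma)+N\big(y-\ln(1+y)\big).
\]
Multiplying by $4/N$ gives $2\log N\ge t+\beta t^2-4\ln(1+y)$, as required.
\end{proof}

\section{Matchings of size slightly above $n/4$}\label{sec:lower}

In this section we prove the following.

\begin{proposition}\label{construction}
For every $0\le\delta<1$ and $\varepsilon>0$ there is a positive integer $b$ such that, for every sufficiently large multiple $t$ of $b$ and every $n\ge2^{(1+\delta+\varepsilon)t/2}$, there is an $(r,t)$-RS graph on $n$ vertices with $r\ge\frac n4(1+\delta/t)$.
\end{proposition}

It suffices to build a labelled graph with large colour classes. Indeed, suppose that $uv$ and $u'v'$ have colour $i$, with $u,u'\in L$. Then $i\in X(u)\setminus X(v')$, so an edge $uv'$ would also have colour $i$, forcing $v'=v$. Thus every colour class is an induced matching.

In the hypercube example, the coordinates come in pairs and a label contains one element of each pair. In the Kneser example only the size of a label is restricted. We cut $[t]$ into blocks, let each block independently follow one of these two patterns, and then reweight so that the total size stays near $t/2$. The point is that the mixture on one block has enough slack to absorb the reweighting.

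Fix $\rho$ with $\delta<\rho<\min(1,\delta+\varepsilon/4)$. Fix an even $b\ge4$ so large that $2/b<\varepsilon/4$ and
\[
\delta':=\rho\cdot\frac{2^{b-1}-b}{2^{b-1}-1}>\delta .
\]
Split $[b]$ into pairs, and call a subset a \emph{transversal} if it has exactly one element in each pair. Let $S\subseteq[b]$ be a uniformly random transversal with probability $1-\rho$, and a uniformly random set other than $\emptyset$ and $[b]$ with probability $\rho$. Its law $\mu$ is invariant under complementation and under a transitive group of permutations of $[b]$.

\begin{lemma}\label{coupling}
Let $\eta=\rho2^{-b}$ and $i\in[b]$. Suppose that $f,g:2^{[b]}\to[1-\eta,1+\eta]$ satisfy
\[
\sum_{S\ni i}\mu(S)f(S)=\sum_{S\not\ni i}\mu(S)g(S).
\]
Then there is a nonnegative measure on the pairs $(S,S')$ with $S\setminus S'=\{i\}$ whose marginals are $\mu f$ on the sets containing $i$ and $\mu g$ on the sets not containing $i$.
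\end{lemma}

\begin{proof}
We use Strassen's theorem \cite{Strassen}: two measures of equal mass on a finite poset have an increasing coupling provided that the second is at least the first on every up-set. So we need
\[
\sum_{S\in\mathcal U}(\mu f)(S\cup\{i\})\le\sum_{S\in\mathcal U}(\mu g)(S)
\]
for every up-set $\mathcal U\subseteq2^{[b]\setminus\{i\}}$. We may assume that $\mathcal U$ contains $[b]\setminus\{i\}$ but not $\emptyset$, since otherwise equality holds.

First let $f=g=1$. The transversal part of $\mu$ contributes at least as much to the right side as to the left, as one sees by replacing $i$ with its partner. The other part contributes $\rho(|\mathcal U|-1)/(2^b-2)$ to the left and $\rho|\mathcal U|/(2^b-2)$ to the right. So the inequality holds with a gap larger than $\eta$. Passing to general $f$ and $g$ changes each side by at most $\eta/2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{construction}]
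Let $\xi$ have the law of $|S|-b/2$ given $i\in S$. This law does not depend on $i$, and a direct count gives $\E\xi=\delta'/2$. Given $i\notin S$, the law of $|S|-b/2$ is that of $-\xi$. Fix $c>0$ with $e^{cb}\le1+\eta$. For $y\in\mathbb Z$ put
\[
\omega(y)=e^{-c|y|},\qquad\omega_L(y)=\E\,\omega(y-\xi),\qquad\omega_R(y)=\E\,\omega(y+\xi).
\]
Split $[t]$ into blocks of size $b$, and let $\nu$ be the product of the copies of $\mu$ on these blocks. Define probability measures on $2^{[t]}$ by
\[
w_L(A)=\nu(A)\,\omega_L(|A|-t/2)/Z,\qquad w_R(A)=\nu(A)\,\omega_R(|A|-t/2)/Z .
\]
By complementation, the normalizing constant $Z$ is the same for both.

Fix $i\in[t]$, and fix the part of $A$ outside the block of $i$, say of size $(t-b)/2+m$. We apply Lemma \ref{coupling} in the block of $i$ with
\[
f(S)=\frac{\omega_L(m+|S|-b/2)}{\omega(m)},\qquad g(S)=\frac{\omega_R(m+|S|-b/2)}{\omega(m)} .
\]
These functions take values in $[e^{-cb},e^{cb}]$. Both sums in the hypothesis of the lemma equal $\E\,\omega(m+\xi-\xi')/(2\omega(m))$, where $\xi'$ is an independent copy of $\xi$. Rescaling and summing over the outside parts, we get a measure $\pi_i$ on the pairs $(A,A')$ with $A\setminus A'=\{i\}$. Its marginals are $w_L$ on the sets containing $i$ and $w_R$ on the sets not containing $i$. By symmetry between the coordinates, its total mass is $\frac1t\sum_Aw_L(A)|A|$.

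Under $\nu$, the variable $|A|-t/2$ is a sum of $t/b$ independent copies of a bounded integer variable of mean zero which takes the values $0$ and $1$ with positive probability. By the local limit theorem \cite{GK}, the numbers $\sqrt t\,\nu(|A|=t/2+y)$ are uniformly bounded, and for each fixed $y$ they tend to a positive constant independent of $y$. Dominated convergence gives $Z=\Theta(t^{-1/2})$ and
\[
\sum_Aw_L(A)(|A|-t/2)\longrightarrow\frac{\sum_yy\,\omega_L(y)}{\sum_y\omega_L(y)}=\E\xi=\frac{\delta'}2 .
\]
So each $\pi_i$ has mass $\frac12(1+(\delta'+o(1))/t)$.

Let $\mathcal T$ be the family of sets that are transversals in all but at most $(\rho+\varepsilon/4)t/b$ blocks. By Chernoff's bound, its complement has measure $e^{-\Omega(t)}$ under $\nu$, and hence also under $w_L$ and $w_R$. Moreover,
\[
|\mathcal T|\le2^{t/b}\cdot2^{t/2}\cdot2^{(\rho+\varepsilon/4)t/2}\le2^{-\varepsilon t/8}\,n .
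\]
For each $A\in\mathcal T$, put $\lfloor nw_L(A)/2\rfloor$ vertices with label $A$ in $L$, and $\lfloor nw_R(A)/2\rfloor$ in $R$. For each $i$, consider the bipartite graph of all pairs $u\in L$, $v\in R$ with $X(u)\setminus X(v)=\{i\}$. Restrict $\frac n2\pi_i$ to $\mathcal T\times\mathcal T$. Then remove mass at most $1$ at each label on each side to allow for the rounding, and spread the rest evenly over the vertices with the given labels. The result is a fractional matching of size at least
\[
\frac n4\Big(1+\frac{\delta'+o(1)}t\Big)-ne^{-\Omega(t)}-2|\mathcal T|\ge\frac n4\Big(1+\frac\delta t\Big).
\]
As the graph is bipartite, it has a matching $M_i$ of size $\lceil\frac n4(1+\delta/t)\rceil$. The union of the $M_i$ is a labelled graph on at most $n$ vertices. Adding isolated vertices completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The minimum in the statement is the largest real $t_0$ with $\beta t_0\le1$ and $t_0+\beta t_0^2\le2\log n$, and it tends to infinity. Let $t=T(n,r)$. By \eqref{plotkin} we have $\beta t\le1$. Theorem \ref{upper} then gives $t+\beta t^2\le2\log n+O(\log\log n)$, so $t\le(1+o(1))t_0$.

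For the lower bound, fix $0<\varepsilon<1$. Passing to a subsequence, we may assume that $\beta t_0\to\delta_0\in[0,1]$. Apply Proposition \ref{construction} with the parameters $\delta=(1-\varepsilon)\delta_0+\varepsilon/4$ and $\varepsilon/4$, and let $t$ be the largest multiple of $b$ not exceeding $(1-\varepsilon)t_0$. For large $n$ we have $\beta t\le\delta$ and
\[
(1+\delta+\varepsilon/4)t\le(1+\delta_0-\varepsilon/2)t_0\le2\log n .
\]
So we obtain $t$ induced matchings of size at least $r$ on $n$ vertices. Deleting surplus edges keeps them induced, and hence $T(n,r)\ge(1-\varepsilon)t_0-b$.
\end{proof}

\section{Matchings of size exactly $n/4$}\label{sec:quarter}

Let $\Gamma$ be a bipartite $(N/4,t)$-RS graph on $N$ vertices, and let $W=\sum_e2/\ell(e)$, where the sum is over all edges. Now $\sum_vx_v=0$, so \eqref{counts} gives
\begin{equation}\label{W}
e_1=\Phi+\Lambda,\qquad W\ge tN/4+\Phi+\tfrac23\Lambda .
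\end{equation}
Since $\psi(d)\ge2d-2\ln(1+d)$, Proposition \ref{iso} with at most $N$ stars gives
\begin{equation}\label{crude}
W\le\tfrac12N\log N+2N\ln(1+e_1/N).
\end{equation}
Our first step is to remove the last term for graphs that are nearly extremal. We reveal the coordinates of a random vertex at random times, and show that for a long while they say almost nothing about its side.

\begin{lemma}\label{process}
If $t\to\infty$ and $\log N\le t/2+O(1)$, then $W\le\frac12N\log N+o(N)$.
\end{lemma}

\begin{proof}
By \eqref{W} and \eqref{crude}, we have $\Phi,\Lambda,e_1=O(N)$ and $\log N=t/2+O(1)$. Let $\sigma$ be $1$ on $L$ and $-1$ on $R$, and let $y(v)=|X(v)|-t/2=\sigma(v)x_v$. For a nonempty vertex set $C$ with the uniform measure, let $p_i$ be the probability that $i\in X$, and define
\[
f=\log|C|,\quad H=\sum_ih(p_i),\quad D=\frac{2e(\Gamma[C])}{|C|},\quad a=\E_C\,\sigma,\quad\kappa=\Cov_C(\sigma,y).
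\]
We claim that
\begin{equation}\label{cell}
\zeta:=H+2\kappa-2D\ge a^2D/4 .
\end{equation}
Fix $i$ and write $p=p_i$. Let $\alpha=\PP_C(\sigma=1,X_i=1)$ and $\alpha'=\PP_C(\sigma=-1,X_i=0)$. Suppose that $C$ spans $m|C|$ edges of colour $i$. Then $m\le\min(\alpha,\alpha')\le2p(1-p)$ and $\alpha-\alpha'=p-\frac12+\frac a2$. So
\[
p(1-p)+\tfrac12\Cov_C(\sigma,X_i)=(1-p)\alpha+p\alpha'\ge m+p(1-p)\big|p-\tfrac12+\tfrac a2\big| .
\]
Since $(p-\frac12)^2+|p-\frac12+\frac a2|\ge a^2/4$, inequality \eqref{entropy} now gives $\frac14h(p)+\frac12\Cov_C(\sigma,X_i)\ge m(1+a^2/8)$. Summing over $i$ proves \eqref{cell}.

Choose a uniformly random vertex, and reveal each coordinate of its label at an independent exponential time of mean $1$. Let $C_s$ be the set of vertices that agree with it on the coordinates revealed by time $s$. This is a finite Markov chain: for each $i$, it moves from $C$ to $C\cap\{X_i=1\}$ at rate $p_i$, and to $C\cap\{X_i=0\}$ at rate $1-p_i$. We evaluate the quantities above at $C_s$. Using $p\log^2p\le3/2$, we find
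\begin{equation}\label{chain}
\E D=\frac2N\sum_e\exp(-\ell(e)s),\qquad\frac d{ds}\E f=-\E H,\qquad\frac d{ds}\Var f\le-2\Cov(f,H)+3t .
\end{equation}
As $\sum_vx_v=0$, we have $\E\kappa=-\E[a\,\E_{C_s}y]$. By the Cauchy--Schwarz inequality and $\Phi=O(N)$,
\begin{equation}\label{kappa}
\E|\kappa|=O(1),\qquad|\E\kappa|=O\big(\sqrt{\E a^2}\,\big).
\end{equation}

Fix $s_0>0$. Applying Proposition \ref{iso} to $C_{s_0}$, with $\psi(d)\ge d$, shows that at time $s_0$
\[
\E f\ge\frac2N\Big(\sum_e\frac2{\ell(e)}\exp(-\ell(e)s_0)-e_1\exp(-s_0)\Big).
\]
Integrating $\E H=\E(2D+\zeta-2\kappa)$ and using \eqref{chain}, we deduce that
\begin{equation}\label{integral}
\log N\ge\frac{2W}N-\frac{2e_1}N\exp(-s_0)+\int_0^{s_0}(\E\zeta-2\E\kappa)\,ds .
\end{equation}
From here on $s\le s_0$, and implicit constants may depend on $s_0$. Since $W\ge tN/4$, inequality \eqref{integral} gives $\int_0^{s_0}\E\zeta\,ds=O(1)$. All but $O(N)$ edges have length two. So \eqref{chain} shows first that $\E D=\frac t2\exp(-2s)+O(1)$, and then that the same estimate holds for $\E f$.

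By Proposition \ref{iso}, the edges of length at most two contribute at most $f$ to $D$. Hence $\E(D-f)^+\le2\Lambda/N$, and so $\E|D-f|=O(1)$. It follows that $\int_0^{s_0}\E|H-2f|\,ds=O(1)$. Since $\Cov(f,H)\ge-(\log N)\,\E|H-2f|$, the last part of \eqref{chain} gives $\Var f=O(t)$. Consequently $\E|D-\frac t2\exp(-2s)|=O(\sqrt t)$, and by \eqref{cell},
\[
\tfrac t2\exp(-2s)\,\E a^2\le4\E\zeta+O(\sqrt t).
\]
Thus $\int_0^{s_0}\E a^2\,ds=o(1)$, and $\int_0^{s_0}\E\kappa\,ds=o(1)$ by \eqref{kappa}. As $\zeta\ge0$ and $s_0$ is arbitrary, the lemma follows from \eqref{integral}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{variance}]
Let $\Gamma$ be the double cover, so that $N=2n$ and $\Phi/N=\Var(d)$. We may pass to subsequences. If $\Phi/N\to\infty$, the result follows from \eqref{W} and \eqref{crude}. If $\Phi/N$ is bounded and $2\log N-t\to\infty$, it is trivial. In the remaining case it follows from \eqref{W} and Lemma \ref{process}.
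\end{proof}

\noindent\textbf{Remark.}
In the construction of \cite{FHS} with $2\log n+2$ matchings, there are two matchings in each direction of the cube and two in the diagonal direction. Delete one matching in each of $j$ directions. The events of being covered by these matchings are pairwise independent, so the new graph has $\Var(d)=j/4$ and $t+4\Var(d)=2\log n+2$. Hence the coefficient $4$ cannot be increased.

\medskip
Next we prove a stability result, in the spirit of the theorem of Ellis \cite{Ellis} on almost isoperimetric subsets of the cube. Call a labelled graph \emph{uniform} if all its labels have the same size, so that all its edges have length two. Its \emph{deficiency} $\df(\Gamma)=\frac12N\log N-e(\Gamma)$ is nonnegative by Proposition \ref{iso}. Consider a partition of the vertices into parts $V_j$ with $\lambda$ crossing edges, and let $H$ be the entropy of the distribution $(|V_j|/N)_j$. Then
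\begin{equation}\label{partition}
\df(\Gamma)=\sum_j\df(\Gamma[V_j])+\tfrac12NH-\lambda .
\end{equation}

The \emph{type} of a vertex consists of its label and its side. A \emph{$k$-cube} $\Q$ is a set of $2^k$ types built from a set $F\subseteq[t]$ and $k$ disjoint pairs outside $F$. Its labels consist of $F$ together with one element of each pair, and labels that differ in exactly one pair are assigned opposite sides. A vertex is \emph{good} for $\Q$ if its type lies in $\Q$, and \emph{bad} otherwise. We say that $\Gamma$ is \emph{$\varepsilon$-close} to $\Q$ if at most $\varepsilon N$ vertices are bad and $|\log N-k|\le\varepsilon$. All these notions are preserved if we complement the labels and exchange the sides.

In a uniform labelled graph,
\begin{equation}\label{two}
\text{a bad vertex has at most two good neighbours.}
\end{equation}
Indeed, by symmetry suppose that $w\in R$ has good neighbours $u_1,u_2,u_3$, where $X(u_a)$ is obtained from $X(w)$ by adding $c_a$ and removing $j_a$. The colours $c_a$ are distinct. As $c_1\in X(u_1)\setminus X(u_2)$, it lies in a pair, and its partner lies in $X(u_2)\setminus X(u_1)\subseteq\{c_2,j_1\}$. Likewise its partner lies in $\{c_3,j_1\}$. So the partner is $j_1$, and $w$ is good.

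A good vertex has at most one good neighbour across each pair, and no other good neighbours. If it has none across some pair, we say that it has a \emph{gap} there. In the next two lemmas, asymptotic notation refers to a sequence of graphs in which $N$ need not tend to infinity.

\begin{lemma}\label{local}
There is $\varepsilon_0>0$ such that the following holds. Suppose that $\Gamma$ is uniform, is $\varepsilon_0$-close to a $k$-cube $\Q$, and has $\df(\Gamma)=o(N)$. Then $\Gamma$ is $o(1)$-close to $\Q$, all but $o(N)$ types of $\Q$ occur, there are $o(N)$ gaps, and the bad vertices induce a graph of deficiency $o(N)$.
\end{lemma}

\begin{proof}
Let there be $zN$ bad vertices. By \eqref{partition} and \eqref{two}, $\frac12h(z)\le2z+o(1)$. If $\varepsilon_0$ is small, this forces $z=o(1)$. By \eqref{partition} again, the good and the bad vertices both induce graphs of deficiency $o(N)$. So if there are $\gamma2^k$ good vertices, then the number of gaps is $(\gamma\log(1/\gamma)+o(1))2^k$. In particular $\gamma\le1+o(1)$, and there are at most $(\varepsilon_0+o(1))2^k$ gaps.

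View $\Q$ as a hypercube graph, and let $\mathcal A_l\subseteq\Q$ be the set of types that occur at least $l$ times. Adjacent types with multiplicities $m$ and $m'$ account for at least $|m-m'|$ gaps. So there are at least $\sum_{l\ge1}|\partial\mathcal A_l|$ gaps, where $\partial$ denotes the edge boundary. Recall that $|\partial\mathcal A|\ge|\mathcal A|\log(2^k/|\mathcal A|)$ for every $\mathcal A\subseteq\Q$ \cite{Harper,Hart}.

Let $\eta$ be the proportion of types that do not occur, so that $\eta\ge1-\gamma$. If $\eta\ge1/2$, there are at least $\sum_l|\mathcal A_l|=\gamma2^k$ gaps, which is too many. So $\eta<1/2$, and the isoperimetric inequality for $\Q\setminus\mathcal A_1$ gives
\[
\eta\log(1/\eta)\le\gamma\log(1/\gamma)+o(1)\le\min(\varepsilon_0,\,3\eta/2)+o(1).
\]
For small $\varepsilon_0$ this implies first that $\eta\le1/8$, and then that $\eta=o(1)$. Hence $\gamma\to1$, and all the assertions follow.
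\end{proof}

\begin{lemma}\label{stability}
For every $\varepsilon>0$ there is $\delta>0$ such that every uniform labelled graph with $\df(\Gamma)\le\delta N$ is $\varepsilon$-close to a cube.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\varepsilon\le\varepsilon_0$. Let $\delta\to0$, and for each $\delta$ take a counterexample $\Gamma$ with the fewest vertices. Its labels are not all equal, since otherwise it would be a single vertex. Take $i$ as in \eqref{cheap}, and let $V_0$ and $V_1$ be the sets of vertices with $X_i=0$ and $X_i=1$. By \eqref{partition},
\begin{equation}\label{split}
\df(\Gamma[V_0])+\df(\Gamma[V_1])+\big(\tfrac12Nh(p_i)-\lambda_i\big)\le\delta N .
\end{equation}
By \eqref{entropy} and \eqref{cheap}, we may assume that $p_i$ tends to $0$, $1$ or $1/2$.

In the first two cases, the bracket in \eqref{split} exceeds the size of the smaller part. So the larger part has deficiency at most $\delta$ times its size. By minimality and Lemma \ref{local}, it is $o(1)$-close to a cube. Then so is $\Gamma$, a contradiction.

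Hence $p_i\to1/2$ and $\lambda_i=N/2-o(N)$. One of the parts, by symmetry $V_1$, has deficiency at most $\delta$ times its size. By minimality, Lemma \ref{local} applies to $\Gamma[V_1]$ and some $k$-cube $\Q$. As there are few gaps, $i\in F$. Let $B$ be the set of bad vertices in $V_1$. Applying \eqref{partition} to $\Gamma[V_0\cup B]$ shows that only $o(N)$ edges join $V_0$ to $B$.

If $w\in V_0$ has a good neighbour $u$, then $X(w)$ is obtained from $X(u)$ by replacing $i$ with some element $j(w)\notin F$. Such a neighbour is unique, because distinct labels on one side of $\Q$ are at distance at least four, and the neighbours of $w$ have distinct labels. Let $U$ be the set of vertices in $V_0$ with a good neighbour. Since $\lambda_i=N/2-o(N)$, we have $|V_0\setminus U|=o(N)$. The vertices of $U\cap R$ are matched in colour $i$ to good vertices of $L$, of which there are $N/4+o(N)$. So $|U\cap L|\ge N/4-o(N)$.

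Call a coordinate \emph{outer} if it lies neither in $F$ nor in a pair. For outer $j$, let $\Q_j$ be the cube obtained from $\Q$ by replacing $i$ with $j$ and exchanging the sides. Let $P_j\subseteq V_0$ be the set of vertices whose type lies in $\Q_j$, and let $P_*$ be the rest of $V_0$. A vertex $w\in U$ lies in $P_{j(w)}$ if $j(w)$ is outer. If $w\in U\cap L$, then the edge to its good neighbour $u$ has colour $j(w)$. When $j(w)$ lies in a pair, this forces a gap at $u$ across that pair, and different vertices $w$ force different gaps. Hence $|P_*\cap L|=o(N)$.

We now count the edges $vw$ with $v\in P_j$ and $w\in V_0\setminus P_j$, over all outer $j$.
\begin{itemize}
\item Suppose that $j\in X(w)$. Then $w\notin U$, and $X(w)$ has at most two outer elements. By \eqref{two}, there are at most $4|V_0\setminus U|$ such edges.
\item Suppose that $j\notin X(w)$ and $v\in L$. Then $vw$ has colour $j$, so $v\notin U$. There are at most $|V_0\setminus U|$ such edges.
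\item Suppose that $j\notin X(w)$ and $v\in R$. Then $X(w)$ is obtained from $X(v)$ by replacing $j$ with the colour $c$ of the edge. Either $c$ is the only outer element of $X(w)$ and $w$ is on the wrong side for $\Q_c$, or $X(w)$ has no outer element and $c$ lies in the only pair contained in $X(w)$. So $w\in P_*\cap L$, and there are at most $2|P_*\cap L|$ such edges.
\end{itemize}
Thus the partition of $V_0$ into $P_*$ and the sets $P_j$ has $o(N)$ crossing edges. By \eqref{partition} its entropy is $o(1)$, so one part contains all but $o(N)$ vertices of $V_0$. This part is not $P_*$, since $|P_*\cap L|=o(N)$. So it is some $P_j$, and $\Gamma$ is $o(1)$-close to the $(k+1)$-cube $\Q\cup\Q_j$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{exact}]
We prove the following for all large $k$: if $G$ is an $(n/4,2k-1)$-RS graph on $n\le2^{k-1}$ vertices, then $n=2^{k-1}$ and $k$ is odd. Taking $k=\lfloor\log n\rfloor+2$ gives the first assertion of the theorem. Taking $k=m+1$ gives $T(2^m,2^{m-2})\le2m$ for odd $m$. The matching lower bounds are the constructions quoted in the introduction.

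Let $\Gamma=G\times K_2$ and $t=2k-1$, so that $N\le2^k$, and let $k\to\infty$. Exchanging the two copies of each vertex of $G$ swaps the sides and complements the labels. We call this map the \emph{reflection}. As $t$ is odd, $|x_v|\ge1/2$ for every $v$. So \eqref{W} and Lemma \ref{process} give
\[
\log N=k-o(1),\qquad\Phi=N/4+o(N),\qquad\Lambda=o(N).
\]
Hence all but $o(N)$ labels have size $k$ or $k-1$, and $(k-1)N/2+o(N)$ edges have length two. Partition the vertices by the size of their labels. By reflection, this partition has entropy at least $1$, so the deficiencies of its parts sum to $o(N)$. The part with labels of size $k$ has $N/2-o(N)$ vertices. By Lemma \ref{stability} it is $o(1)$-close to a $(k-1)$-cube, whose set $F$ must be a singleton $\{i\}$.

Delete the matching $M_i$ and the coordinate $i$. This leaves an $(N/4,2k-2)$-RS graph $\Gamma'$, whose parameters we mark with primes. The numbers $x_v'$ are integers with sum zero. Their support $Z$ consists of the vertices with $|X(v)\setminus\{i\}|\ne k-1$. By the previous paragraph and reflection, $|Z|=\eta N$ with $\eta=o(1)$.

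Let $V_0$ and $V_1$ be the sets of vertices with $X_i=0$ and $X_i=1$. Both have size $N/2$. No edge of $\Gamma'$ has both ends in $V(M_i)$, and it joins $V_0$ to $V_1$ exactly when it has neither end there. So the number of such edges is
\[
\lambda=e(\Gamma')-\sum_{v\in V(M_i)}d_v'=-\sum_{v\in V(M_i)}x_v'\le\frac12\sum_v|x_v'|\le\frac{\Phi'+|Z|}4 .
\]

Suppose that $Z\ne\emptyset$. Every short edge of $\Gamma'$ meets $Z$. Apply Proposition \ref{iso} to $\Gamma'[V_0]$ and $\Gamma'[V_1]$, using stars centred in $Z$. As in \eqref{crude}, we get
\[
W'-2\lambda-2|Z|\ln(1+e_1'/|Z|)\le\tfrac12N\log(N/2)\le e(\Gamma').
\]
With \eqref{W} and the bound on $\lambda$, this gives $e_1'\le|Z|+4|Z|\ln(1+e_1'/|Z|)$. Therefore $e_1'$, $\Phi'$, $\Lambda'$ and $\lambda$ are all $O(|Z|)$.

Now delete from $\Gamma'$ the $O(|Z|)$ edges that join $V_0$ to $V_1$ or have length other than two. A remaining edge $uv$ has $x_u'+x_v'=0$, so it lies inside $Z$, $V_0\setminus Z$ or $V_1\setminus Z$. The last two sets have equal size by reflection. Applying Proposition \ref{iso} to all three sets gives
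\[
e(\Gamma')-O(\eta N)\le\tfrac12N\big(\log N-h(\eta)-(1-\eta)\big).
\]
As $e(\Gamma')\ge\frac12N(\log N-1)$, we obtain $h(\eta)=O(\eta)$. This is impossible for positive $\eta=o(1)$.

So $Z=\emptyset$ and $\lambda=0$. The graph $\Gamma[V_1]$ is then uniform and $(k-1)$-regular, and it has $N/2\le2^{k-1}$ vertices. Hence $N=2^k$ and $\df(\Gamma[V_1])=0$. By Lemma \ref{stability} with arbitrarily small $\varepsilon$, all its vertices are good for some $(k-1)$-cube. There are no gaps, so $F=\{i\}$, and the pairs cover the other coordinates.

Take a vertex in $V_1\cap L$, with label $A\cup\{i\}$ where $i\notin A$. Its neighbour in $M_i$ has label $A$. The reflection of that neighbour lies in $V_1\cap L$ and has label $[t]\setminus A$. These two vertices of $V_1\cap L$ differ in all $k-1$ pairs, so $k-1$ is even.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} describes the passage from the hypercube to the Kneser graph to first order. Some finer questions are not answered by our arguments.

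\begin{itemize}
\item For fixed $0<\delta<1$, the smallest $(r,t)$-RS graph with $r\ge\frac n4(1+\delta/t)$ has $n=2^{(1+\delta)t/2+o(t)}$ vertices. The error in the exponent is only $O(\log t)$ in Theorem \ref{upper}. Is there a construction with a comparable error?

\item Theorem \ref{exact} is proved only for large $n$, and we do not know whether it holds for all $n$ divisible by $4$. It would also be interesting to determine $T(n,n/4)$ exactly when $n$ is not a power of two.

\item We have not determined the constant in front of $\log n$ when $r=n/4-\gamma n/\log n$ for a small fixed $\gamma>0$. Proposition \ref{iso} still applies in this range, but we have no construction that matches it when many edges have length three or more.
\end{itemize}

\end{document}
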